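\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\re}{{\mathbb R}}
\newcommand{\lo}{\longrightarrow}
\newcommand{\black}{{\blacksquare}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cS}{{\cal S}}

\begin{document}

\title{Realizing rational Poincar\'e complexes\\ by ANR homology manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every simply connected finite complex satisfying rational Poincar\'e duality in formal dimension $n\geq 9$ is homotopy equivalent to a compact ANR which is a rational homology $n$-manifold. This ANR is the orbit space of a Cantor group action on an $n$-dimensional compactum. The main step is to realize rational equivalences defined on manifolds by rationally acyclic maps onto ANRs. Such maps can raise dimension by any amount, and we obtain infinite dimensional compact ANRs which are rational homology manifolds.
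\\\\
{\bf Keywords:} Cohomological Dimension, Homology Manifolds, Acyclic Maps, Transformation Groups
\bigskip
\\
{\bf Math. Subj. Class.:} 55M10, 57P05, 54C55 (22C05, 57P10)
\end{abstract}

\section{Introduction}

Compact metric spaces are called compacta, $\dim$ is the covering dimension, $\dim_G$ is the cohomological dimension with coefficients in $G$, and $\z_p=\z/p\z$. Let $\Lambda$ be a subring of $\q$. A surjection of compacta is $\Lambda$-acyclic if the reduced \v Cech cohomology of every fiber with coefficients in $\Lambda$ is trivial. An ANR $X$ is a rational homology $n$-manifold if $H_*(X,X\setminus x;\q)\cong H_*(\re^n,\re^n\setminus 0;\q)$ for all $x\in X$. No bound on $\dim X$ is included in this definition.

Levin gave two geometric descriptions of rational dimension. For $n\geq 2$, a compactum with $\dim_\q X=n$ is a $\q$-acyclic image of an $n$-dimensional compactum \cite{levin-rational}. The second description uses Cantor groups, that is, topological groups homeomorphic to the Cantor set.

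\begin{theorem}{\rm (\cite{levin-cantor})}
\label{levin}
Every compactum $X$ with $\dim_\q X=n$ is the orbit space of a Cantor group acting on an $n$-dimensional compactum.
\end{theorem}

Thus acyclic maps and Cantor group actions can raise dimension arbitrarily; see \cite{dranish-west,levin-abelian} for abelian groups. The problems behind these results concern spaces with much more structure. One is the raising of dimension by cell-like maps of manifolds \cite{dranish-alex,walsh}. Another is the Hilbert--Smith conjecture, for which Yang \cite{yang} computed the dimension of the hypothetical orbit space (a proof of the conjecture is announced in \cite{openai}). So it is natural to ask how large the gap between $\dim_\q X$ and $\dim X$ can be when $X$ resembles a manifold.

Local contractibility is already a serious restriction. For a compact ANR one has $\dim X=\dim_\z X$ \cite{walsh}, so no $\z$-acyclic map onto an ANR raises dimension. Solving a problem of Borsuk, Dranishnikov \cite{dranish-survey,dranish-atlas} constructed $4$-dimensional compact ARs of rational dimension $3$; see \cite{valov} for a recent survey. We show that the gap is unrestricted even for ANRs which are rational homology manifolds, and that these spaces occur in every simply connected homotopy type allowed by duality.

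\begin{theorem}
\label{poincare}
Let $K$ be a simply connected finite complex whose rational cohomology satisfies Poincar\'e duality in formal dimension $n\geq 9$. Then $K$ is homotopy equivalent to a finite dimensional compact ANR $X$ which is a rational homology $n$-manifold. Moreover, $X$ is the orbit space of a Cantor group acting on an $n$-dimensional compactum.
\end{theorem}

Sullivan \cite{sullivan} and Barge \cite{barge} realized the {\em rational} homotopy type of $K$ by a manifold with at most one singular point. Theorem \ref{poincare} realizes the homotopy type itself. Polyhedra cannot do this, since $K$ may have torsion homology in arbitrarily high degrees. The theorem is a rational counterpart of the theorem of Bryant, Ferry, Mio and Weinberger \cite{bfmw} on integral homology manifolds, with the difference that there is no obstruction. It is derived from the following result.

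\begin{theorem}
\label{acyclic}
Let $M$ be a simply connected compact PL manifold of dimension $n\geq 9$, possibly with boundary. Let $f:M\lo K$ be a $2$-connected map to a finite complex which induces an isomorphism in homology with coefficients in $\Lambda\subset\q$. Then there are a compact ANR $X$ with $\dim X\leq\max\{\dim K,n+1\}$, a $\Lambda$-acyclic map $\phi:M\lo X$ and a homotopy equivalence $g:X\lo K$ such that $g\circ\phi$ is homotopic to $f$.
\end{theorem}

For example, every self-map of $S^n$, $n\geq 9$, of non-zero degree is realized by a $\q$-acyclic map onto an ANR. Theorem \ref{acyclic} also allows us to prescribe the dimension of the image.

\begin{theorem}
\label{dimension}
Let $M$ be a closed manifold of dimension $n\geq 10$, and for every prime $p$ let $n\leq n_p\leq\infty$. Then there is a $\q$-acyclic homotopy equivalence of $M$ onto a compact ANR $X$ which is a rational homology $n$-manifold with
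$$\dim_\q X=n\quad\mbox{and}\quad \dim_{\z_p}X=n_p\ \mbox{ for all }p.$$
If $n_q=n$ for all primes $q\neq p$, the map can be taken to be $\z[1/p]$-acyclic.
\end{theorem}

In particular, $S^{10}$ admits a $\z[1/p]$-acyclic map onto an infinite dimensional ANR. By Theorem \ref{levin}, a Cantor group acting on a $10$-dimensional compactum can have as its orbit space an infinite dimensional ANR which is a rational homology manifold homotopy equivalent to $S^{10}$.

Let us indicate the origin of the ideas. As in \cite{bfmw}, $X$ is a limit of finite complexes related by increasingly well controlled homotopy equivalences. Each complex is obtained from $M$ by attaching small cones over Moore spaces, and the difficulty is to subdivide such cones without creating rational homology. Proposition \ref{tree} is an algebraic form of the tree construction in \cite[Section 12]{dranish-atlas}. The use of telescopes comes from localization theory and is familiar in resolution theorems. Dragging a manifold along a low dimensional complex is a device of Bestvina and Walsh \cite{bestvina}.

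We need $n\geq 9$ to embed a $4$-dimensional complex in $M$, and we do not settle the following question.

\begin{problem}
Does Theorem \ref{poincare} hold for $5\leq n\leq 8$? What is the least dimension of a manifold admitting a dimension raising $\q$-acyclic map onto an ANR?
\end{problem}

\section{Preliminaries}

Fix $\Lambda\subset\q$ and let $\cS$ be the set of positive integers invertible in $\Lambda$. For $k\geq 2$ and $N\in\cS$ let $P^k(N)=S^k\cup_N e^{k+1}$. We take it to be the polyhedron obtained from a $(k+1)$-ball by identifying boundary points under a planar rotation of order $N$.

A {\em Moore cell} of dimension $k+2$ is a cone over $P^k(N)$, attached by a map of its base. The word ``cell'' by itself means an ordinary cell. A Moore cell consists of two cells of dimension $\geq 3$, and attaching it does not change homology with coefficients in $\Lambda$. The product of a Moore cell with an interval is again a Moore cell. We use two standard facts; compare \cite[Section 4.H]{hatcher}.

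\smallskip
(M1) Attach to $Y$ a cell $e$ of dimension $j\geq 3$, and then a $(j+1)$-cell whose attaching map represents $\pm N[e]$ in $\pi_j(Y\cup e,Y)$, $N\in\cS$. Up to homotopy equivalence relative to $Y$, this is the attachment of a Moore cell.

\smallskip
(M2) Let $Y\lo K$ be a $2$-connected map of simply connected finite complexes. Suppose that $H_3(K,Y;\Lambda)$ is free and $H_j(K,Y;\Lambda)=0$ for $j\geq 4$. Then the map extends to a homotopy equivalence after attaching to $Y$ one $3$-cell for each infinite cyclic summand of $H_3(K,Y)$, and one Moore cell of dimension $j+1$ for each finite cyclic summand of $H_j(K,Y)$. This follows by applying the relative Hurewicz theorem one degree at a time.

\smallskip
To keep track of sizes we use labels. A space $Y$ is {\em labeled} by a finite set $\Omega$ if subspaces $Y_\omega$, $\omega\in\Omega$, are given. Its {\em strata} are the sets $Y_x=\bigcap_{\omega\in x}Y_\omega$ for $x\subset\Omega$, including $Y_\emptyset=Y$. Labeled maps and homotopies preserve all strata. To attach a cell or a Moore cell {\em with label $x$} means to attach it by a map into $Y_x$ and add it to $Y_\omega$ exactly for $\omega\in x$. A space obtained from $Y$ by finitely many such attachments is an {\em extension} of $Y$. It is a {\em Moore extension} if only Moore cells are used.

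The usual inductions over cells apply. Labeled homotopies of attaching maps do not change the labeled homotopy type. A labeled map between extensions of $Y$ which is the identity on $Y$ and a weak equivalence on every stratum is a labeled homotopy equivalence relative to $Y$. We replace spaces by equivalent ones without comment, transporting the maps defined on them. If the set of labels is a disjoint union $\cB\sqcup\cU$, then $\cB$-homotopies and $\cB$-equivalences are required to respect only the labels from $\cB$.

Let $\cU$ be a finite open cover of a space $K$, and let $Y$ have the members of $\cU$ among its labels. We say that $Y$ is {\em $\cU$-small} with respect to $\pi:Y\lo K$ if the sets $Y_U$, $U\in\cU$, cover $Y$ and $\pi(Y_U)\subset U$. We need the following remark.

\smallskip
(N) Let $Y$ be an extension of a space, possibly empty, whose strata are open. Then the identity of $Y$ is labeled homotopic to a map which sends a neighborhood of each stratum into that stratum. This is proved by induction, pushing a collar of each cell to its boundary. Consequently, if the sets $Y_U$ cover $Y$, any map $\varphi$ into a stratum of $Y$ can be homotoped within this stratum so that the interiors of the sets $\varphi^{-1}(Y_U)$ cover its domain.

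\smallskip
Call a map $R\lo W$ {\em divisible} if it is $2$-connected and $H_*(W,R;{\cal L})=0$ for every prime $\ell\in\cS$ and every local system ${\cal L}$ of $\z_\ell$-vector spaces on $W$. The spaces need not be connected. Divisibility is preserved by compositions, increasing unions of complexes and homotopy push-outs. A labeled map is divisible if it is divisible on every stratum.

\begin{proposition}
\label{lift}
Let $q:R\lo W$ be a divisible labeled map and $W^+$ a Moore extension of $W$. Then $q$ extends to a divisible labeled map $R^+\lo W^+$, where $R^+$ is a Moore extension of $R$ with Moore cells of the same types and labels. On every stratum the resulting square is a homotopy push-out.
\end{proposition}
{\bf Proof.} It is enough to consider one Moore cell, attached by $\varphi:P^k(N)\lo W_x$. The homotopy fiber $F$ of $R_x\lo W_x$ is simply connected. Passing to universal covers, the Serre spectral sequence gives $\widetilde H_*(F;\z_\ell)=0$ for all primes $\ell\in\cS$. Hence the homotopy groups of $F$ are $\Lambda$-modules \cite{hmr}. Since $P^k(N)$ is simply connected and its reduced homology is killed by $N$, all the obstruction groups $H^{i+1}(P^k(N);\pi_i(F))$ vanish. So $\varphi$ lifts to $R_x$ up to homotopy, and we attach the Moore cell along this lift. $\black$
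\\

Let a cell $e$ of dimension $j\geq 3$ be attached to $Y$. Consider the reduced infinite telescope $T$ of self-maps of $S^{j-1}$ whose degrees run through $\cS$, each occurring infinitely often. Attach $T$ in place of $e$ along its first sphere, with the label of $e$. We call $Y\cup T$ the {\em telescope replacement} of $Y\cup e$. The map $Y\cup T\lo Y\cup e$ which sends $T$ into $e$ is divisible. Indeed, it amounts to coning off $T$, and $\widetilde H_*(T)$ is $\Lambda$ in degree $j-1$. Finite parts of $T$ do not change homology with coefficients in $\Lambda$. If $j\geq 4$, then by (M1) the successive cylinders of $T$ are Moore cells of dimension $j$.

\section{Small models of Moore spaces}

The goal of this section is Proposition \ref{small}. It says that a Moore space of any dimension can be built from small pieces among which only those of dimension $\leq 3$ are seen over $\Lambda$.

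Let $m\geq 3$, let $C$ be the cone over $P=P^{m-1}(N)$, and let $Z\subset C$ be a smaller concentric cone with base $\partial Z$. Triangulate $C$ so that $P$, $Z$ and the cone over $S^{m-1}\subset P$ are subcomplexes. By a {\em support} we mean either $Z$ or a simplex which does not meet $Z\setminus\partial Z$.

\begin{proposition}
\label{tree}
There are a contractible complex $C'$, obtained from $P$ by attaching cells of dimension $\leq m$ and Moore cells of dimension $m+1$, and a map $C'\lo C$ which is the identity on $P$, with the following property. Every attached piece is assigned a support. For each support $A$, the set $P\cap A$ together with the pieces whose supports lie in $A$ forms a subcomplex $C'_A$ which is mapped into $A$.
\end{proposition}
{\bf Proof.} Below, $\tau$ runs over the $(m+1)$-simplexes of $C$ and $f$ over the $m$-simplexes. Remove from $C$ the base $P$ and the cone over $S^{m-1}$. What remains is an open $(m+1)$-cell. So we can choose a tree whose vertices are all the simplexes $\tau$ and whose edges are simplexes $f\not\subset P$, each being a face of exactly two $\tau$'s. Fix $\tau_0\subset Z$ and let $\tau_0^*$ be its dual cochain. Since $H^{m+1}(Z,\partial Z)=\z/N\z$, there is an integral cochain $\Psi\in C^m(Z,\partial Z)$ with $\delta\Psi=N\tau_0^*$. Extend it by zero to $C$.

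Enlarge the simplicial chain complex of $C$ as follows. Add cycles $\ell_0$ and $\ell_f$ of degree $m-1$, one $\ell_f$ for each edge $f$ of the tree, and put $\ell_f=0$ for the other $f$. Add a generator $s_\tau$ of degree $m$ for each $\tau$. Define
\begin{eqnarray*}
\partial' f&=&\partial f+N\ell_f+\Psi(f)\ell_0,\\
\partial' s_\tau&=&\textstyle\sum_f[\tau:f]\,\ell_f+\tau_0^*(\tau)\ell_0,\\
\partial'\tau&=&\partial\tau-Ns_\tau,
\end{eqnarray*}
and leave the lower boundaries unchanged. Then $\partial'\partial'\tau=(\delta\Psi-N\tau_0^*)(\tau)\ell_0=0$. The new generators span a subcomplex whose boundary matrix is the incidence matrix of a rooted tree, and hence is unimodular. The quotient by this subcomplex is the chain complex of $C$. Thus the enlarged complex has the homology of a point.

Assign to a simplex the smallest support containing it. Give $\ell_f$ the support of $f$, give $s_\tau$ the support of $\tau$, and give $\ell_0$ the support $Z$. The boundary of a generator with support $A$ involves only generators with supports in $A$.

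We now realize this chain complex. Start with $C^{(m-1)}$, and attach a sphere $\ell_f$ at a vertex of $f$ and a sphere $\ell_0$ at the apex. Supports are contractible, so the part of this complex lying over a support of dimension $\geq m$ is $(m-2)$-connected. By the Hurewicz theorem we can attach the $m$-cells $f$ and $s_\tau$ with the prescribed boundaries, each over its support. The simplexes of $P$ are left as they were.

Let $A$ be the support of $\tau$. Consider the part over $A$ with all the cells $s_{\tau'}$, $\tau'\neq\tau$, omitted. It is $(m-2)$-connected and $m\geq 3$, so its Hurewicz homomorphism is onto in degree $m$. Attach $\tau$ to it along a sphere representing $\partial\tau-Ns_\tau$. By (M1), $s_\tau$ and $\tau$ form a Moore cell. The resulting complex $C'$ is simply connected and acyclic, hence contractible. The map to $C$ is constructed cell by cell, using the contractibility of the supports. $\black$
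\\

Call a labeled complex {\em $m$-thin} if it is built by attaching, in any order, cells of dimension $\leq m$ and Moore cells. By cellular approximation, the cells of dimension $\leq 3$ can be attached first and in order of dimension. In particular, a $3$-thin complex is a Moore extension of a complex of dimension $\leq 3$.

\begin{proposition}
\label{extract}
Let $W$ be $m$-thin, $m\geq 3$. Then there are a $3$-thin complex $Y$ with $\dim Y\leq\dim W$ and a $2$-connected labeled map $Y\lo W$ such that $H^j(Y;\Lambda)=0$ for $j\geq 3$ and $H^j(W,Y;\z)=0$ for $j>m$. Every label of a piece of $Y$ is the label of a piece of $W$.
\end{proposition}
{\bf Proof.} Suppose that $W$ has a cell of dimension $\geq 4$, and let $e$ be the last such cell. Then $W$ is a Moore extension of $W_0\cup e$ for some $W_0$. By Proposition \ref{lift}, these Moore cells lift to the telescope replacement $W_0\cup T$. By compactness, the lifts use only a finite part of $T$. Keep this finite part and the lifted Moore cells. We obtain a Moore extension $W_1$ of $W_0$ and a $2$-connected labeled map $W_1\lo W$. The homology of $(W,W_1)$ is $\z$ in degree $\dim e$ and zero otherwise.

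Repeat this until no cells of dimension $\geq 4$ remain. Then do the same with all the $3$-cells simultaneously, regarding their finite telescopes as $3$-dimensional complexes. The result $Y$ is obtained from a $2$-dimensional complex by attaching finite telescopes and Moore cells, so $H^j(Y;\Lambda)=0$ for $j\geq 3$. The assertion about $(W,Y)$ follows from the exact sequences of triples. $\black$

\begin{proposition}
\label{small}
Let $P=P^k(N)$ and let $\cV$ be a finite open cover of $P$. There are a $3$-thin complex $A$ with $\dim A\leq k+1$ and a homotopy equivalence $A\lo P$ with respect to which $A$ is $\cV$-small.
\end{proposition}
{\bf Proof.} We construct an $m$-thin complex with these properties by descending induction on $m$. For $m=k+1$, take a fine triangulation of $P$ and label each simplex by all the members of $\cV$ containing it.

Let $3\leq m\leq k$ and let $W\lo P$ be such a complex for $m+1$. Take $Y\lo W$ from Proposition \ref{extract}. Then $Y$ is $\cV$-small and simply connected. Since $P$ is $\Lambda$-acyclic,
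$$H^j(P,Y;\Lambda)=0\ \mbox{ for } j\geq 4,\qquad H^j(P,Y;\z)=0\ \mbox{ for } j>m+1.$$
By universal coefficients, the hypotheses of (M2) hold and $H_j(P,Y)=0$ for $j\geq m+1$. Hence $Y\lo P$ becomes a homotopy equivalence after attaching $3$-cells and Moore cells of dimension $\leq m+1$. These pieces need not be small, and we replace them one at a time.

Let $Y'$ be the small complex constructed so far, and let $C$ be the next piece, a cone with base $\partial C$. It is given by $\varphi:\partial C\lo Y'$ and a map $\Phi:C\lo P$ extending the projection of $\varphi$. By (N) we may assume that the interiors of the sets $\varphi^{-1}(Y'_V)$ cover $\partial C$. We may also assume that $\Phi$ is constant on a smaller cone $Z$. To a set $E\subset C$ assign the label
$$\{V\in\cV:\ \Phi(E)\subset V,\ \varphi(E\cap\partial C)\subset Y'_V\}.$$
For a fine triangulation this label is non-empty when $E$ is a simplex or $Z$.

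If $C$ is a $3$-cell, attach it simplex by simplex with these labels. If $C$ is a Moore cell, attach instead the complex $C'$ of Proposition \ref{tree}, giving each piece the label of its support, and project it by $C'\lo C\lo P$. Since $C'$ and $C$ are contractible, $C'\lo C$ is a homotopy equivalence relative to the base. Only cells of dimension $\leq m$ and Moore cells of dimension $\leq m+1$ have been added. This completes the induction. $\black$

\section{Proof of Theorem \ref{acyclic}}

In this section $n\geq 9$, and $M$ is a compact polyhedron which is a PL $n$-manifold, possibly with boundary, outside a finite set of points with $3$-connected links. We prove the following statement, in which the fundamental group is arbitrary.

\begin{theorem}
\label{general}
Let $K$ be obtained from $M$ by attaching finitely many Moore cells, and let $d=\max\{\dim K,n+1\}$. Then there are a compact ANR $X$ with $\dim X\leq d$, a $\Lambda$-acyclic map $\phi:M\lo X$ and a homotopy equivalence $g:X\lo K$ such that $g\circ\phi$ is homotopic to the inclusion.
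\end{theorem}

Theorem \ref{acyclic} follows from this and (M2), since the homology of the pair $(K,M)$ in that theorem is torsion and vanishes in degrees $\geq\max\{\dim K,n+1\}$.

Call a Moore extension $K$ of $M$, labeled by $\cB$, {\em admissible} if $\dim K\leq d$, the sets $K_\beta$, $\beta\in\cB$, cover $K$, and the sets $M_\beta$ are open in $M$. We first make the Moore cells of $K$ small at the cost of adding cells of dimension $\leq 4$ to $M$. Then we get rid of these cells.

\begin{proposition}
\label{fins}
Let $K$ be admissible and let $\cU$ be a finite open cover of $K$. Put $M_U=M\cap U$. There are extensions $M\subset L\subset K^\sharp$ labeled by $\cB\sqcup\cU$, with $\dim K^\sharp\leq d$, and a map $\pi:K^\sharp\lo K$ which is the identity on $M$, such that:

(i) $L$ is obtained from $M$ by attaching cells of dimension $\leq 4$, and $M\subset L$ is a $\cB$-equivalence;

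(ii) $K^\sharp$ is a Moore extension of $L$;

(iii) $\pi$ is a $\cB$-equivalence, the sets $K^\sharp_\beta$ cover $K^\sharp$, and $K^\sharp$ is $\cU$-small.
\end{proposition}
{\bf Proof.} We use induction on the number of Moore cells of $K$. Suppose that $L\subset Y$ and $\pi$ have been constructed for all of them but the last, which is a cone over $P=P^k(N)$ with label $b\subset\cB$. Lift its attaching map up to homotopy to $\varphi:P\lo Y_b$. By (N), assume that the interiors of the sets $\varphi^{-1}(Y_U)$ cover $P$. The last Moore cell provides a homotopy $\Phi:P\times I\lo K_b$ from $\pi\varphi$ to a constant map, such that the induced map $Y\cup_\varphi{\rm cone}(P)\lo K$ is a $\cB$-equivalence.

Subdivide $I=[0,1]$, and let $J$ run over its vertices and closed edges. Say that $U\in\cU$ {\em fits} $V\times J$ if $\Phi(V\times J)\subset U$ and, when $0\in J$, also $\varphi(V)\subset Y_U$. Choose the subdivision and a finite open cover $\cV$ of $P$ so fine that every $V\times J$, $V\in\cV$, is fitted by some $U$. Take $A\lo P$ from Proposition \ref{small}. For a piece $a$ of $A$, label $a\times J$ by $b$ and by all the $U$ which fit $V\times J$ for some $V$ in the label of $a$. The composition $\psi:A\times 0\lo P\lo Y$ is then a labeled map.

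The complex $A$ is a Moore extension of a complex $A_0$ of dimension $\leq 3$. We would like $\psi$ to send $A_0$ into $L$. Every pair $(Y_x,L_x)$ is $2$-connected, so we may assume that $\psi(A_0^{(2)})\subset L$. By the Hurewicz theorem in the universal covers, each element of $\pi_3(Y_x,L_x)$ is killed by an element of $\cS$. Choose $N'\in\cS$ killing the classes of all the $3$-cells of $A_0$. Let $A'$ be obtained from $A_0^{(2)}$ by attaching the same $3$-cells along $N'$ times their original attaching maps.

There is a natural map $A'\lo A_0$ of degree $N'$ on each $3$-cell. Its mapping cylinder is equivalent to the Moore extension of $A'$ which has one cone over $P^2(N')$ for each $3$-cell. So we may regard $A$ as a Moore extension of $A'$ of dimension $\leq\max\{k+1,4\}$. By the choice of $N'$, after a labeled homotopy $\psi(A')\subset L$.

Now put
$$L^+=L\cup_\psi(A'\times I),\qquad Y^+=Y\cup_\psi(A\times I)\cup{\rm cone}(A\times 1).$$
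All the pieces of $A\times 1$ have the same label, and we give this label to the last cone. Extend $\pi$ by means of $\Phi$ on $A\times I$, and by a constant map on the cone. Then (iii) holds because $A\lo P$ is a homotopy equivalence. Property (i) holds because $\dim A'\leq 3$ and all the new cells have the $\cB$-label $b$.

Finally, $Y^+$ is obtained from $L^+$ by attaching the Moore cells of $Y$, the products of the Moore cells of $A$ with the cells $J\neq\{0\}$, and the cone over $A\times 1\simeq P$. Each of these is a Moore cell of dimension $\leq d$. This proves (ii). $\black$

\begin{proposition}
\label{step}
Let $K$ be admissible, with a metric in which the sets $K_\beta$ have diameter $\leq\epsilon$. Let $\cU$ be a finite open cover of $K$. There are an admissible Moore extension $K'$ of $M$ labeled by $\cU$, and maps $\pi':K'\lo K$ and $s:K\lo K'$, such that $K'$ is $\cU$-small with respect to $\pi'$. Moreover, there are homotopies
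$$\pi'|M\simeq{\rm inclusion},\qquad \pi's\simeq{\rm id}_K,\qquad s\pi'\simeq{\rm id}_{K'}$$
whose tracks, measured in $K$, have diameter $\leq 9\epsilon$.
\end{proposition}
{\bf Proof.} Take $L\subset K^\sharp$ and $\pi$ from Proposition \ref{fins}.

{\em Step 1. Placing the extra cells in $M\times I$.} Push the attaching maps of the cells of $L$ into a skeleton of a fine triangulation of $M$. We may then write $L=M\cup_{D_0}D$. Here $D$ is a finite labeled simplicial complex of dimension $\leq 4$, glued to $M$ by a labeled map of a subcomplex $D_0$. By (i), there is a $\cB$-homotopy $h:D\times I\lo L$, relative to $D_0$, from a map $h_0:D\lo M$ to the natural map $h_1$.

The links of the singular points are $3$-connected and $n\geq 9$. So $h_0$ can be moved, by an arbitrarily small homotopy, to a PL embedding into the interior of the manifold part of $M$. The strata of $M$ are open, so such a homotopy respects the labels. We may therefore assume that $D\subset M$ and $h_0$ is the inclusion. Replace $L$ by the equivalent space
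$$(M\times 0)\cup(D_0\times I)\cup(D\times 1),$$
with $\pi$ constant along the intervals of $D_0\times I$.

Let $N_0$ be a thin regular neighborhood of $D$. Deform $N_0$ to $D$ along short paths and then apply $\pi h$. This gives a homotopy $H:N_0\times I\lo K$ which starts with the inclusion and agrees with $\pi$ on $D_0\times I$ and on $D\times 1$. Each track of $H$ lies in one of the sets $K_\beta$.

{\em Step 2. A product structure.} Subdivide $I$, and again let $J$ run over its vertices and closed edges. Choose the subdivision so that for each $J$ the open sets
$$O_{U,J}=\{y\in N_0: H(y\times J)\subset U\},\qquad U\in\cU,$$
cover $N_0$. Take a fine triangulation of $M$ in which $D$ is a full subcomplex. Let $E\subset N_0$ be the union of the closed dual blocks of the simplexes of $D$. Let $M_1$ be the union of the other dual blocks, and put $\Sigma=E\cap M_1$. Then $E$ is a regular neighborhood of $D$ with bicollared boundary $\Sigma$. It is obtained from $\Sigma$ by attaching dual cells of dimensions between $n-4\geq 5$ and $n$.

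Label a block by $\beta$, $U$ or $(U,J)$ if it lies in $M_\beta$, $M_U$ or $O_{U,J}$ respectively, and shrink the strata of $M$ to the corresponding unions of blocks. For a fine triangulation, every block has a label in $\cB$ and a label in $\cU$, and every block of $E$ has a label $(U,J)$ for each $J$. The new strata also contain any given finite collection of compact subsets of the old ones. So we may assume that all the attaching maps, equivalences and homotopies chosen so far remain labeled.

Put $W_0=(M\times 0)\cup(E\times I)$. For a block $c$ of $E$, label $c\times J$ by the labels of $c$ in $\cB$ and by those $U$ for which $c$ has the label $(U,J)$. For a fine triangulation the inclusion $L\subset W_0$ is labeled. It is a $\cB$-equivalence, since both spaces are $\cB$-equivalent to $M$. Attach to $W_0$ the Moore cells of $K^\sharp$, call the result $W$, and extend $\pi$ over $W$ by $H$. Then $W$ is $\cU$-small and $K^\sharp\subset W$ is a $\cB$-equivalence. Moreover,
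\begin{equation}
\label{star}
\pi(W_\beta)\subset T_\beta,
\end{equation}
where $T_\beta$ is the union of the original sets $K_{\beta'}$ that meet $K_\beta$. Note that ${\rm diam}\,T_\beta\leq 3\epsilon$.

{\em Step 3. Lifting the Moore cells.} Use the labels $\beta$ and $(U,J)$ on $E$. We claim that there is a divisible labeled map $q:S_\infty\lo E$, equal to the identity on $\Sigma$, where $S_\infty$ is obtained from $\Sigma$ by attaching countably many Moore cells of dimension $\leq n$ carrying the labels of blocks.

Indeed, suppose that such a map has been constructed onto a subcomplex $E'\supset\Sigma$, and let $e$ be the next dual cell. The telescope replacement $E'\cup T$ is an increasing union of Moore extensions of $E'$. Lift its Moore cells successively by Proposition \ref{lift}, and compose with the divisible map $E'\cup T\lo E'\cup e$. The claim follows by induction.

For a subcomplex $S$ of $S_\infty$ containing $\Sigma$, define
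$$R(S)=(M_1\times 0)\cup(S\times I)\cup(E\times 1).$$
Here $\Sigma\times 0$ is glued to $M_1\times 0$ by the inclusion, and $S\times 1$ is glued to $E\times 1$ by $q$. Label the products with $J$ by the same rule as in $W_0$. The map $q\times{\rm id}$ defines a labeled map $R(S)\lo W_0$ with the following properties.

(a) It is a $\cB$-equivalence for every $S$. Indeed, $(S\times I)\cup(E\times 1)$ is the mapping cylinder of $q|S$, and so is $\cB$-equivalent to $E$ relative to $\Sigma\times 0$.

(b) It is divisible for $S=S_\infty$. Indeed, on each stratum it is obtained by homotopy push-outs, along the cells $J$, from identity maps and restrictions of $q$ to strata.

By (b) and Proposition \ref{lift}, the Moore cells of $W$ over $W_0$ lift to $R(S_\infty)$. By compactness they lift to $R(S)$ for some finite Moore extension $S$ of $\Sigma$. Let $K'$ be $R(S)$ with these Moore cells attached. By (a), the labeled map $K'\lo W$ is a $\cB$-equivalence. Let $\pi'$ be its composition with $\pi$. Then $K'$ is $\cU$-small.

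The subspace $R(\Sigma)\subset K'$ is $M$ with a collar inserted along $\Sigma$. Identify it with $M$ by a homeomorphism close to the map collapsing this collar. The space $R(S)$ is obtained from $R(\Sigma)$ by attaching the products of the Moore cells of $S$ with the cells $J\neq\{1\}$. These are Moore cells of dimension $\leq n+1$. Thus $K'$ is a Moore extension of $M$ and $\dim K'\leq d$.

{\em Step 4. Estimates.} The homotopy $H$, together with a small homotopy accounting for the last identification, connects $\pi'|M$ with the inclusion. Its tracks have diameter $\leq 2\epsilon$.

Compose $K'\lo W$ with a $\cB$-deformation retraction of $W$ to $K^\sharp$ and then with $\pi$. By (\ref{star}), this gives a homotopy $G$ from $\pi'$ to a $\cB$-equivalence $\sigma:K'\lo K$, with $G(K'_\beta\times I)\subset T_\beta$. Let $s$ be a $\cB$-homotopy inverse of $\sigma$. The tracks of $\pi's\simeq\sigma s\simeq{\rm id}$ lie in the sets $T_\beta$. In particular, $\pi's$ moves points by at most $3\epsilon$. So the tracks of $s\pi'\simeq s\sigma\simeq{\rm id}$ are projected by $\pi'$ into the $3\epsilon$-neighborhoods of the sets $T_\beta$, and these have diameter $\leq 9\epsilon$.

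Finally, forget the labels in $\cB$ and enlarge the set $M_U\subset K'$ to the open set $M\cap\pi'^{-1}(U)$. Then $K'$ is admissible and still $\cU$-small. $\black$
\\\\
{\bf Proof of Theorem \ref{general}.} Put $K_0=K$, with a single label carried by the whole space. We construct $K_i$, inclusions $j_i:M\lo K_i$, and maps $\pi_i:K_{i+1}\lo K_i$ and $s_i:K_i\lo K_{i+1}$ by induction. Write $\pi^i_l:K_i\lo K_l$ for the compositions of the projections. Choose a metric $d_i\leq 1$ on $K_i$ and put
$$\rho_i(a,b)=\max_{l\leq i}\,2^{-l}d_l(\pi^i_la,\pi^i_lb).$$
Apply Proposition \ref{step} to $(K_i,\rho_i)$ and a cover $\cU_i$ of mesh $\leq 2^{-i}$. The sets $(K_{i+1})_U$ have $\rho_{i+1}$-diameter $\leq 2^{-i}$. So at stage $i$ we can take $\epsilon=2^{1-i}$.

Let $X$ be the inverse limit of the $K_i$, with projections $p_i:X\lo K_i$. Then $\dim X\leq d$. Regard $X$ and all the $K_i$ as subspaces of $\prod K_l$ with the metric $\sup 2^{-l}d_l$, filling the coordinates after the $i$-th with base points. The induced metric on $K_i$ is $\rho_i$. The maps $p_i$, $\pi_i$ and $s_i$ move points by $O(2^{-i})$, and the homotopies of Proposition \ref{step} have tracks of diameter $O(2^{-i})$. The implied constants are absolute.

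The compositions $s_t\cdots s_i$ converge uniformly, as $t\to\infty$, to a map $r_i:K_i\lo X$. This map moves points by $O(2^{-i})$, and $r_{i+1}s_i=r_i$. Concatenating the homotopies
$$r_tp_t=r_{t+1}s_t\pi_tp_{t+1}\simeq r_{t+1}p_{t+1},\qquad t\geq i,$$
gives an $O(2^{-i})$-homotopy from $r_ip_i$ to ${\rm id}_X$. The projections $\pi^t_i$ do not increase distances. So the homotopies $\pi_ts_t\simeq{\rm id}$, projected to $K_i$, concatenate in the same way to an $O(2^{-i})$-homotopy between ${\rm id}_{K_i}$ and $p_ir_i$. Thus every $p_i$ is a homotopy equivalence. A compactum dominated by ANRs with arbitrarily small homotopies is an ANR \cite{hanner}, so $X$ is an ANR. Put $g=p_0$.

The maps $j_i$ converge uniformly to a map $\phi:M\lo X$. The map $g\phi$ is the uniform limit of the maps $\pi^i_0j_i$, all of which are homotopic to $j_0$. Hence $g\phi\simeq j_0$.

It remains to prove that $\phi$ is $\Lambda$-acyclic. Fix $x\in X$ and $\eta>0$, and let $B(r)$ be the open $r$-ball about $x$ in $\prod K_l$. Choose $\delta<\eta/4$ so that $X\cap B(2\delta)$ contracts in $X\cap B(\eta/2)$. For large $i$, let $F$ be the union of the sets $(K_i)_U$, $U\in\cU_{i-1}$, that meet $B(3\eta/4)$. Then $j_i^{-1}(F)\subset\phi^{-1}(B(\eta))$. The space $F$ contains $p_i(x)$ and is obtained from $j_i(M)\cap F$ by attaching Moore cells. In particular, $\phi^{-1}(B(\eta))\neq\emptyset$. Since $\eta$ is arbitrary, $x\in\phi(M)$.

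Let $z$ be a reduced singular cycle in $\phi^{-1}(B(\delta))$ with coefficients in $\Lambda$. For large $i$, the cycle $r_ij_i(z)$ lies in $X\cap B(2\delta)$, and so bounds in $X\cap B(\eta/2)$. Applying $p_i$ and the small homotopy $p_ir_i\simeq{\rm id}$, we see that $j_i(z)$ bounds in $K_i\cap B(3\eta/4)\subset F$. Since $H_*(F,j_i(M)\cap F;\Lambda)=0$, the cycle $z$ bounds in $\phi^{-1}(B(\eta))$.

So the inclusion $\phi^{-1}(B(\delta))\subset\phi^{-1}(B(\eta))$ is trivial in reduced homology with coefficients in $\Lambda$. By universal coefficients, a composition of two such inclusions is trivial in reduced cohomology. These open sets form a basis of neighborhoods of $\phi^{-1}(x)$ in the polyhedron $M$. Hence the reduced \v Cech cohomology of $\phi^{-1}(x)$ with coefficients in $\Lambda$ vanishes. $\black$

\section{Proofs of Theorems \ref{poincare} and \ref{dimension}}

We recall two consequences of the Vietoris--Begle theorem. A $\Lambda$-acyclic map does not raise $\dim_G$ if $G$ is a $\Lambda$-module. A $\q$-acyclic ANR image $X$ of a closed manifold, or of a compact polyhedral rational homology manifold $M$, is a rational homology manifold of the same formal dimension $n$ (compare Wilder \cite{wilder}). Indeed, for the fiber $F$ over $x$, duality gives
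$$H_i(X,X\setminus x;\q)\cong H_i(M,M\setminus F;\q)\cong\check H^{n-i}(F;\q)$$
whenever $M$ is orientable near $F$. This will be the case below.
\\\\
{\bf Proof of Theorem \ref{poincare}.} We use simply connected rational surgery in the following standard form \cite{barge,sullivan,anderson}. Let $f:M\lo K$ be a normal map of non-zero degree from a closed $n$-manifold, $n\geq 5$. Surgeries make $f$ $[n/2]$-connected. Further surgeries, on spheres of dimension $[n/2]$, make it a rational homology equivalence if $n\not\equiv 0\pmod 4$, or if $n\equiv 0\pmod 4$ and the intersection form on the rational kernel is hyperbolic.

Rational stable homotopy coincides with rational homology. So there are a closed framed $n$-manifold $M$ and a map $f:M\lo K$ with $f_*[M]\neq 0$ in $H_n(K;\q)$. Make $f$ $[n/2]$-connected.

If $n=4k$, we introduce one singular point, as in \cite[Theorem 13.2]{sullivan}. Choose an even integral form which is rationally the negative of the kernel form. Realize it by a parallelizable plumbing \cite[Chapter V]{browder}. The boundary of the plumbing is a $(2k-2)$-connected rational homology sphere, and $2k-2\geq 4$. Cone off this boundary and take the connected sum with $M$, sending the new summand to a point of $K$. The rational kernel form is now hyperbolic. The kernel is spanned by spheres in the manifold part, and we perform the surgeries there.

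In all cases we obtain a simply connected polyhedral rational homology $n$-manifold $M$ of the kind considered in Section 4, and a $2$-connected rational homology equivalence $f:M\lo K$. By (M2) with $\Lambda=\q$, the complex $K$ is homotopy equivalent to $M$ with finitely many Moore cells attached. Theorem \ref{general} gives a finite dimensional compact ANR $X\simeq K$ which is a $\q$-acyclic image of $M$. So $X$ is a rational homology $n$-manifold and $\dim_\q X\leq n$. Equality holds because $H^n(X;\q)\neq 0$. The last assertion follows from Theorem \ref{levin}. $\black$
\\\\
{\bf Proof of Theorem \ref{dimension}.} Let $p$ be a prime and $k\geq 11$. Apply Theorem \ref{general} with $\Lambda=\z[1/p]$ to the cube $I^9$ and the complex $I^9\vee P^{k-2}(p)$. We get a $\z[1/p]$-acyclic map of $I^9$ onto a compact ANR of dimension $\leq k-1$ whose cohomology with coefficients in $\z_p$ is non-zero in degree $k-1$. Passing to cones, we obtain a $\z[1/p]$-acyclic map
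$$\phi_{p,k}:I^{10}={\rm cone}(I^9)\lo X_{p,k}$$
onto a compact AR, such that the preimage of the apex is the apex. We have $\dim X_{p,k}=\dim_{\z_p}X_{p,k}=k$. The cohomological dimensions of $X_{p,k}$ over $\q$ and over $\z_q$, $q\neq p$, are at most $10$.

Consider all pairs $(p,k)$ with $n<k\leq n_p$ and $k$ finite. If there are none, take $X=M$. Otherwise join the cubes at their apexes, and join the spaces $X_{p,k}$ at their apexes, with diameters tending to zero. The resulting spaces $Z$ and $X_*$ are compact ARs, and the maps $\phi_{p,k}$ define a $\q$-acyclic map $\phi_*:Z\lo X_*$. Embed $Z$ in a coordinate ball of $M$, and put $X=M\cup_{\phi_*}X_*$.

By the Borsuk--Whitehead--Hanner theorem \cite{hanner}, the adjunction space of compact ANRs along a closed sub-ANR is an ANR. So $X$ is a compact ANR. The quotient map $M\lo X$ is $\q$-acyclic, and it is $\z[1/p]$-acyclic if only one prime $p$ was used. It is a homotopy equivalence because $Z$ and $X_*$ are contractible. Its non-trivial fibers lie in a ball, so $X$ is a rational homology $n$-manifold.

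Finally, $X$ is the union of the spaces $X_{p,k}$ and a non-empty open subset of $M$. The countable union theorem \cite[Theorem 1.5]{dranish-atlas} gives $\dim_\q X=n$ and $\dim_{\z_p}X=n_p$ for every $p$. $\black$

\begin{thebibliography}{99}

\bibitem{anderson} G. A. Anderson, Surgery with coefficients. Lecture Notes in Math. 591, Springer, 1977.

\bibitem{barge} J. Barge, Structures diff\'erentiables sur les types d'homotopie rationnelle simplement connexes. Ann. Sci. \'Ecole Norm. Sup. (4) 9 (1976), 469--501.

\bibitem{bestvina} M. Bestvina, Characterizing $k$-dimensional universal Menger compacta. Mem. Amer. Math. Soc. 71 (1988), no. 380.

\bibitem{browder} W. Browder, Surgery on simply-connected manifolds. Springer, 1972.

\bibitem{bfmw} J. Bryant, S. Ferry, W. Mio, S. Weinberger, Topology of homology manifolds. Ann. of Math. 143 (1996), 435--467.

\bibitem{dranish-alex} A. N. Dranishnikov, On a problem of P. S. Aleksandrov. Mat. Sb. 135(177) (1988), 551--557.

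\bibitem{dranish-survey} A. N. Dranishnikov, Homological dimension theory. Russian Math. Surveys 43 (1988), no. 4, 11--63.

\bibitem{dranish-atlas} A. N. Dranishnikov, Cohomological dimension theory of compact metric spaces. Topology Atlas Invited Contributions 6 (2001), arXiv:math/0501523.

\bibitem{dranish-west} A. N. Dranishnikov, J. E. West, Compact group actions that raise dimension to infinity. Topology Appl. 80 (1997), 101--114.

\bibitem{hanner} O. Hanner, Some theorems on absolute neighborhood retracts. Ark. Mat. 1 (1951), 389--408.

\bibitem{hatcher} A. Hatcher, Algebraic topology. Cambridge University Press, 2002.

\bibitem{hmr} P. Hilton, G. Mislin, J. Roitberg, Localization of nilpotent groups and spaces. North-Holland, 1975.

\bibitem{levin-rational} M. Levin, Rational acyclic resolutions. Algebr. Geom. Topol. 5 (2005), 219--235.

\bibitem{levin-cantor} M. Levin, Resolving rational cohomological dimension via a Cantor group action. arXiv:1309.7489.

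\bibitem{levin-abelian} M. Levin, On actions of abelian Cantor groups. arXiv:1910.00606.

\bibitem{openai} OpenAI, The Hilbert--Smith conjecture in every finite dimension. Preprint, September 2026, github.com/openai/math.

\bibitem{sullivan} D. Sullivan, Infinitesimal computations in topology. Publ. Math. IH\'ES 47 (1977), 269--331.

\bibitem{valov} V. Valov, Homogeneous locally compact spaces. arXiv:2401.00341.

\bibitem{walsh} J. Walsh, Dimension, cohomological dimension, and cell-like mappings. Lecture Notes in Math. 870, Springer, 1981, 105--118.

\bibitem{wilder} R. L. Wilder, Monotone mappings of manifolds. Pacific J. Math. 7 (1957), 1519--1528.

\bibitem{yang} C. T. Yang, $p$-adic transformation groups. Michigan Math. J. 7 (1960), 201--218.

\end{thebibliography}
\end{document}
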